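\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb}

\title[HSL tori in $\mathbb{CP}^2$]{A direct proof of the spectral classification of
Hamiltonian stationary Lagrangian tori in $\mathbb{CP}^2$.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Ct}{\mathbb{C}^\times}
\newcommand{\Ci}{\mathbb{C}_\infty}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\caA}{\mathcal{A}}
\newcommand{\caJ}{\mathcal{J}}
\newcommand{\caK}{\mathcal{K}}
\newcommand{\caL}{\mathcal{L}}
\newcommand{\caN}{\mathcal{N}}
\newcommand{\caO}{\mathcal{O}}
\newcommand{\caV}{\mathcal{V}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\Hom}{\mathcal{H}om}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ad}{\operatorname{ad}}
\renewcommand{\theenumi}{\alph{enumi}}

\newtheorem{thm}{Theorem}[section]
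\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\begin{document}
\begin{abstract}
Hunter and McIntosh classified the non-minimal Hamiltonian stationary Lagrangian tori in $\CP^2$
by spectral data. This article gives a short proof which uses neither dressing theory nor the
finite type theorem, and which allows branch points and singular curves. The spectral curve is
obtained by linear algebra from the commutant of the holonomy. The original statement needs one
correction: an explicit torus shows that two zeroes of the spectral parameter may coincide.
\end{abstract}
\maketitle

\section{Introduction}

A Lagrangian surface in $\CP^2$ is Hamiltonian stationary (HSL) when Hamiltonian deformations
preserve its area to first order. By Oh \cite{Oh} this happens exactly when its Lagrangian angle
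is harmonic. The angle is constant for minimal surfaces, and we exclude these throughout. Thus a
\emph{HSL torus} will be a non-constant, weakly conformal, non-minimal HSL map
$f:\C/\Gamma\to\CP^2$, with base point $0$. As in \cite{HM}, branch points are allowed and the
Lagrangian angle is smooth across them. Two tori are \emph{equivalent} if, as doubly periodic maps
on $\C$, they differ by a complex linear change of coordinate and an element of $PU(3)$.

H\'elein \& Romon \cite{HR2} and Ma \cite{Ma} proved that HSL tori are of finite type, and Mironov
\cite{Mir2} constructed quasi-periodic examples from Baker--Akhiezer functions. The classification
by spectral data is due to Hunter \& McIntosh \cite{HM}. Their proof, the only one we know of,
starts from the finite type theorem, extends dressing theory to connections which are quadratic in
the loop parameter, and then completes an affine curve and a module by means of valuations. Our
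purpose is to reach the classification directly.

We use the conventions of \cite[\S 3.6]{HM}. Curves are reduced, but may be singular or reducible.
The part of a line bundle is played by a rank one torsion free sheaf $\caL$ which is
\emph{maximal}, meaning $\Hom(\caL,\caL)=\caO_X$. Given a finite map $\lambda$ from $X$ to the
Riemann sphere $\Ci$ we put $\caL'=\Hom(\caL,K_X\otimes\lambda^*K_{\Ci}^{-1})$, where $K_X$ is the
dualising sheaf. All we need to know about $\caL'$ is that $\lambda_*\caL'$ is the dual of the
vector bundle $\lambda_*\caL$, with functions on $X$ acting by their transposes
\cite[III, Ex.\ 6.10, 7.2]{Har}. When $X$ is smooth and $\caL=\caO_X(D)$ we have
$\caL'=\caO_X(R-D)$, where $R$ is the ramification divisor.

\begin{defn}\label{defn:data}
\emph{Spectral data} is a triple $(X,\lambda,\caL)$, equipped with $\rho,\tau,P$, as follows.
\begin{enumerate}
\item $X$ is a complete connected curve, of arithmetic genus $g$, with commuting involutions
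$\tau$ (holomorphic) and $\rho$ (antiholomorphic).
\item $\lambda:X\to\Ci$ is finite of degree $3$, with $\lambda\circ\tau=-\lambda$ and
$\lambda\circ\rho=1/\bar\lambda$. Over the unit circle $\lambda$ is unbranched and $\rho$ fixes
each point. The point $P$ is smooth, is fixed by $\tau$, and is a simple zero of $\lambda$. We set
$Q=\rho P$.
\item The periods of $(X,\lambda)$ contain a lattice. Here $\gamma\in\C$ is a \emph{period} if
there is a nowhere zero holomorphic function $\nu$ on $X\setminus\{P,Q\}$, equal to $1$ over
$\lambda=1$, for which $\nu e^{-\gamma/\lambda}$ is holomorphic and non-zero at $P$ and
$\nu e^{\bar\gamma\lambda}$ is holomorphic and non-zero at $Q$.
\item $\caL$ is a maximal rank one torsion free sheaf of degree $g+2$ (that is, $\chi(\caL)=3$)
with
\begin{equation}\label{eq:sym}
\overline{\rho^*\caL}\simeq\caL',\qquad \tau^*\caL\simeq\caL'(P-Q).
\end{equation}
The first isomorphism can be chosen to induce positive definite Hermitian forms on the fibres of
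$\lambda_*\caL$ over the unit circle.
\end{enumerate}
The data is \emph{regular} if, in addition, the zeroes of $\lambda$ are three distinct smooth
points and $P,Q$ are the only fixed points of $\tau$.
\end{defn}

Regular data is the spectral data of \cite[Definition 1.1]{HM}, where $P,Q$ are called $P_3,Q_3$.
Remark \ref{rem:compare} below matches the two forms of (c). For smooth $X$, positivity in (d)
says that some function with divisor $D+\rho_*D-R$ is positive over the unit circle. In \cite{HM}
this clause is worded as ``$D$ has no points on the circle'', and we have stated it in the sense
in which it is explained and used there (\S 3.6 and \S 4.1).

\begin{thm}\label{thm:main}
There is a natural bijection between:
\begin{enumerate}
\item equivalence classes of HSL tori in $\CP^2$, and
\item isomorphism classes of spectral data.
\end{enumerate}
The data of a torus is regular if and only if its curve is smooth over $\lambda=0$.
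\end{thm}

On regular data this is the correspondence of \cite[Theorem 1.2]{HM}. That theorem also asserts
that every HSL torus has regular data. This part is false: in \S\ref{sec:example} we check that
one of the immersed tori of Mironov \cite{Mir1} has a curve which is singular over $\lambda=0$.
Theorem \ref{thm:main} is therefore the Hunter--McIntosh theorem, for all tori, with the one
enlargement of the data that it requires.

Two observations shorten the proof. First, the HSL equation says that one explicit bilinear form
is parallel. This makes moving frames and twisted loop groups unnecessary, and in the converse
direction the surface can be read off from that form. Second, the periodic solutions of the Lax
equation, for all values of $\lambda$ at once, lie in a single finite dimensional space. They
therefore have a basis which is rational in $\lambda$, and this produces the complete curve and
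its sheaf in one step. Beyond standard facts about curves and elliptic equations, the only tool is
the factorisation of loops on the unit circle (theorem \ref{thm:PS}).

Several ingredients are borrowed. The loop of connections is that of H\'elein \& Romon \cite{HR1},
untwisted as in \cite{HM} and written in Uhlenbeck's gauge \cite{Uhl}. The use of Jacobi fields to
prove finiteness comes from Pinkall \& Sterling \cite{PinS} and Burstall, Ferus, Pedit \& Pinkall
\cite{BFPP}, who apply it to the coefficients of a formal series. The use of holonomy, and its
relation to area, go back to Hitchin \cite{Hit}. Formula \eqref{eq:Symes} is the Symes formula of
Burstall \& Pedit \cite{BurP}. The passage from an algebra of Killing fields to a curve, the
positivity argument in \S\ref{sec:rec} and the periodicity condition follow McIntosh
\cite{McI95,McI96,McI01}.

\smallskip\noindent
\textit{Notational conventions.}
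We write $z=x+iy$ and $\Ct=\C\setminus\{0\}$, and treat $\gl_n$ as an associative algebra. The
subscripts $z,\bar z$ denote derivatives. For a matrix function $A$ of $\lambda$, its value at
$\lambda=a$ is $A_a$, and
\[
(A^*)_\lambda=(A_{1/\bar\lambda})^\dagger,\qquad \tilde A_\lambda=(A_{-\lambda})^t,
\]
where $\dagger$ is the Hermitian transpose. Arguments in brackets, as in $A(0)$, are values of $z$.
Projections need not be Hermitian. The cross product on $\C^3$ is complex bilinear, and $\Omega(v)$
is the skew matrix with $p^t\Omega(v)q=\det(p,q,v)$. Thus
\begin{equation}\label{eq:Omega}
\Omega(v)v=0,\quad \Omega(p\times q)=pq^t-qp^t,\quad
\Omega(v)^\dagger\Omega(v)=|v|^2I-vv^\dagger.
\end{equation}
``Almost all'' means all but finitely many.

\section{The HSL condition via a parallel bilinear form.}

A map $f:\C\to\CP^2$ is Lagrangian when it has a horizontal lift $\psi:\C\to S^5$, which is then
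unique up to a constant phase. It is also weakly conformal when $\psi,\psi_z,\psi_{\bar z}$ are
Hermitian orthogonal and $|\psi_z|=|\psi_{\bar z}|$. Up to an additive constant, the Lagrangian
angle $\beta$ is given by $\det(\psi_z,\psi,\psi_{\bar z})=e^{i\beta}|\psi_z|^2$ (see
\cite{HR1,Mir2}). For a HSL torus $d\beta$ is a non-zero harmonic form on $\C/\Gamma$, so
$\beta_z$ is a non-zero constant, and exactly one rescaling of $z$ makes it $2i$. We always use
this coordinate. Then
\begin{equation}\label{eq:HSL}
\psi_{\bar z}=e^{i\beta}\,\overline{\psi_z\times\psi},\qquad \beta_z=2i.
\end{equation}
Conversely, for $\psi:\C\to S^5$ and real $\beta$, the first equation makes $\psi_{\bar z}$
orthogonal to $\psi$ and $\psi_z$. Differentiating $|\psi|^2=1$ then gives $\psi_z\perp\psi$, and
the other conditions follow. So HSL tori are the non-constant doubly periodic maps $f=[\psi]$ for
which \eqref{eq:HSL} holds.

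For any smooth $\psi:\C\to S^5$, $\beta:\C\to\R$ and $\Pi:\C\to\gl_3$ define
\begin{align}
S_\lambda&=e^{i\beta}\bar\psi\psi^\dagger+\lambda\Omega(\psi),\label{eq:S}\\
\alpha_\lambda&=(\lambda^{-1}-1)\Pi\,dz+(1-\lambda)\Pi^\dagger d\bar z.\label{eq:alpha}
\end{align}
For $|\lambda|=1$, $S$ is unitary by \eqref{eq:Omega} and $\alpha$ is skew-Hermitian. The form $S$
is a frame-free version of the constant matrix $S_\lambda$ of \cite[\S 3.4]{HM}. (For $\lambda=1$
and $\beta=0$ it is, up to conventions, a known map $S^5\to SU(3)$, cf.\ \cite{PutR}.)

\begin{lem}\label{lem:HSL}
Suppose $\Pi$ is at each point a projection with kernel $\psi^\perp$. Then
\begin{equation}\label{eq:parallel}
dS=\tilde\alpha S+S\alpha
\end{equation}
if and only if \eqref{eq:HSL} holds and $\Pi=(\psi+\psi_z)\psi^\dagger$. In that case $d+\alpha$
is flat for all $\lambda\in\Ct$, and
\begin{equation}\label{eq:harm}
\Pi_{\bar z}=[\Pi,\Pi^\dagger].
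\end{equation}
\end{lem}
\begin{proof}
Write $\Pi=p\psi^\dagger$, where $\psi^\dagger p=1$. It is enough to consider \eqref{eq:parallel}
for $|\lambda|=1$. There $S^{-1}dS-S^{-1}\tilde\alpha S-\alpha$ is a $\mathfrak u(3)$-valued
$1$-form, so it vanishes as soon as its $d\bar z$ part does. Hence \eqref{eq:parallel} is
equivalent to
\[
S_{\bar z}=e^{i\beta}\big((1+\lambda)\bar p\psi^\dagger+(1-\lambda)\bar\psi p^\dagger\big).
\]
On the other hand, differentiating \eqref{eq:S} gives
\[
S_{\bar z}=e^{i\beta}(\bar q\psi^\dagger+\bar\psi q^\dagger)+\lambda\Omega(\psi_{\bar z}),
\qquad q=\psi_z-\tfrac i2\beta_z\psi.
\]
The constant terms agree exactly when $p=q$, and the linear terms exactly when
$\psi_{\bar z}=e^{i\beta}\overline{p\times\psi}$. Together these give the first equation of
\eqref{eq:HSL}, hence $\psi^\dagger\psi_z=0$. Then $\psi^\dagger p=1$ gives $\beta_z=2i$ and
$p=\psi+\psi_z$. The converse follows from the same two formulas.

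Put $N=\Pi_{\bar z}-[\Pi,\Pi^\dagger]$. Then
\[
d\alpha+\alpha\wedge\alpha=\big((1-\lambda)N^\dagger+(1-\lambda^{-1})N\big)\,dz\wedge d\bar z.
\]
At $\lambda=-1$ equation \eqref{eq:parallel} reads $dS=S\alpha$, so the curvature vanishes there
and $N$ is skew-Hermitian. It is also trace free. Finally it kills $\psi^\perp$, because both
$\Pi_{\bar z}$ and $[\Pi,\Pi^\dagger]$ send $v\in\psi^\perp$ to $(\psi_z^\dagger v)p$. Therefore
$N=0$.
\end{proof}

Notice that $\Pi$ does not depend on the phase of $\psi$, and that $f$ is the image of
$\Pi^\dagger$. Applying \eqref{eq:harm} to $\psi$ gives the Schr\"odinger equation of \cite{Mir2},
$\psi_{z\bar z}=\psi_z-\psi_{\bar z}-|\psi_z|^2\psi$. So $u=\psi_z$ satisfies
$|u_{\bar z}|\leq C|u|$ locally. By the Carleman similarity principle \cite[\S 2.3]{McDS} such a
function has isolated zeroes unless it vanishes identically. Thus every non-constant solution of
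\eqref{eq:HSL} is a branched immersion.

\section{The spectral data of a HSL torus.}\label{sec:data}

\subsection{Rational Killing fields.}
Fix a HSL torus, with $S,\Pi,\alpha$ as in lemma \ref{lem:HSL}, and solve $dF=F\alpha$ with
$F(0)=I$. Then $F$ is holomorphic in $\lambda\in\Ct$, with $F_1=I$ and $F^*=F^{-1}$. Translation
by $\gamma\in\Gamma$ multiplies $\psi$ by a unimodular constant $c$. It therefore fixes $\Pi$,
multiplies $e^{i\beta}$ by $c^3$ and multiplies $S$ by $c$. Using \eqref{eq:parallel} we obtain
\[
F(z+\gamma)=F(\gamma)F(z),\qquad \tilde F(\gamma)S(0)F(\gamma)=cS(0).
\]
Our main object is the $\C(\lambda)$-algebra
\[
\caK=\{Y\in\gl_3(\C(\lambda)):[Y,F(\gamma)]=0\text{ for all }\gamma\in\Gamma\}.
\]
Since $\tilde S=S$ and $S^*=S^{-1}$, the maps
\begin{equation}\label{eq:invs}
Y\mapsto Y^*,\qquad Y\mapsto Y^\tau=S(0)^{-1}\tilde YS(0)
\end{equation}
are commuting involutions. They preserve $\caK$, because they reverse products and send
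$F(\gamma)$ to a multiple of its inverse.

For a subspace $\caV\subset\gl_3(\C(\lambda))$ and $a\in\Ci$, let $\caV_a$ be the space of values
at $a$ of those elements which have no pole there. These are the fibres of a subbundle of the
trivial bundle, so $\dim_\C\caV_a=\dim_{\C(\lambda)}\caV$ for every $a$.

\begin{lem}\label{lem:rational}
For almost all $a\in\Ct$, $\caK_a$ is the whole commutant of $F_a(\Gamma)$. For each $Y\in\caK$
the Killing field $\hat Y=F^{-1}YF$ is a finite linear combination, with coefficients in
$\C(\lambda)$, of smooth maps $\C/\Gamma\to\gl_3$.
\end{lem}
\begin{proof}
For fixed $\lambda\in\Ct$, evaluation at $z=0$ identifies the $\Gamma$-periodic solutions of
$dW=[W,\alpha_\lambda]$ with the commutant of $F_\lambda(\Gamma)$. Written out, this equation is
\begin{equation}\label{eq:Lax}
W_z=(1-\lambda^{-1})[\Pi,W],\qquad W_{\bar z}=(\lambda-1)[\Pi^\dagger,W].
\end{equation}
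By \eqref{eq:harm} and the Jacobi identity every solution satisfies
\[
W_{z\bar z}=(1-\lambda^{-1})\big(\lambda[\Pi,[\Pi^\dagger,W]]-[\Pi^\dagger,[\Pi,W]]\big)
=[\Pi,W_{\bar z}]-[\Pi^\dagger,W_z].
\]
The outer terms form a linear elliptic equation which does not involve $\lambda$. Its solutions on
the torus form a finite dimensional space $\caJ$.

For $W\in\caJ$, \eqref{eq:Lax} is a finite system of linear equations whose coefficients are
Laurent polynomials in $\lambda$. Let its space of solutions in $\caJ\otimes\C(\lambda)$ have
dimension $n$. The rank of the system is unchanged by almost all specialisations $\lambda=a$, so
the commutant of $F_a(\Gamma)$ has dimension $n$ for almost all $a$. This commutant contains
$\caK_a$, so $\dim\caK\leq n$. But evaluation at $z=0$ embeds the $n$-dimensional space of
rational solutions in $\caK$. It is therefore onto, and both claims follow.
\end{proof}

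\begin{lem}\label{lem:zero}
If $Y\in\caK$ has no pole at $\lambda=0$ then neither has $\hat Y$, and $Y_0$ commutes with
$\Pi(0)$. If $Y_0=\Pi(0)$ then $\hat Y_0=\Pi$.
\end{lem}
\begin{proof}
For $Y\neq0$ write $\hat Y=\lambda^m(U+\lambda V+\cdots)$ with $U\not\equiv0$. By \eqref{eq:Lax},
\[
[\Pi,U]=0,\qquad U_z=-[\Pi,V],\qquad U_{\bar z}=[U,\Pi^\dagger].
\]
As $\Pi$ is a projection, $(\ad\Pi)^3=\ad\Pi$, and so $U_z=[\Pi,[\Pi,U_z]]$. Differentiating
$[\Pi,U]=0$ gives $[\Pi,U_z]=[U,\Pi_z]$. Hence
\[
dU=[\Pi,[U,\Pi_z]]\,dz+[U,\Pi^\dagger]\,d\bar z.
\]
A solution of this linear system is determined by its value at $z=0$. So $U(0)\neq0$ and $m$ is
the order of $Y$, which proves the first statement. The second holds because $\Pi$ solves the same
system, by \eqref{eq:harm} and the derivative of $\Pi^2=\Pi$.
\end{proof}

\subsection{The algebra of Killing fields.}
Let $\fz\simeq\gl_2\oplus\C$ be the centraliser of $\Pi(0)$. Its two summands act on the kernel
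and the image of $\Pi(0)$.

\begin{prop}\label{prop:K}
The algebra $\caK$ is commutative of dimension $3$, and $\caK_0=C\oplus\C\,\Pi(0)$ for a two
dimensional unital subalgebra $C\subset\gl_2$. The only constant matrices in $\caK$ are scalars.
\end{prop}
\begin{proof}
For $|a|=1$ the group $F_a(\Gamma)$ is abelian and unitary, so its commutant is $\C^3$,
$\gl_2\oplus\C$ or $\gl_3$. Also $\caK_0\subset\fz$ by lemma \ref{lem:zero}. So by lemma
\ref{lem:rational} either $\caK$ is commutative of dimension $3$, or it has dimension $5$ and
$\caK_0=\fz$. We show that the second case forces $f$ to have zero area.

In that case let $\caN=\{E\in\caK:E[Y,Y']=0\text{ for all }Y,Y'\in\caK\}$. These are linear
conditions with rational coefficients. So for almost all $a$ on the unit circle $\caN_a$ is the
annihilator of the commutators in $\caK_a\simeq\gl_2\oplus\C$, which is spanned by a Hermitian
projection of rank one. Thus $\dim\caN=1$. Since $\caN_0$ annihilates the commutators in $\fz$, it
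is spanned by $\Pi(0)$. The element $E\in\caN$ of trace $1$ is therefore a rank one projection
with $E^*=E$ and $E_0=\Pi(0)$. By lemma \ref{lem:zero}, $\hat E_0=\Pi$, and so
$\hat E_\infty=\Pi^\dagger$. Writing $\langle\ \rangle$ for the mean over the torus, the rational
function $m=\langle\Tr(\hat E\Pi^\dagger)\rangle$ has
\begin{equation}\label{eq:area}
m_0=1+\langle|\psi_z|^2\rangle,\qquad m_\infty=1.
\end{equation}

We claim $m$ has no poles in $\Ct$. For $\gamma\in\Gamma$ write $F(\gamma)E=\nu_\gamma E$. The
function $\nu_\gamma$ is meromorphic on $\Ct$ and is an eigenvalue of $F(\gamma)$, so it has no
poles or zeroes there. Let a dot denote $\partial/\partial\lambda$ and put
$u=\Tr(E\dot FF^{-1})$. From $d(\dot FF^{-1})=F\dot\alpha F^{-1}$ and
$F(z+\gamma)=F(\gamma)F(z)$ we get
\[
u_{\bar z}=-\Tr(\hat E\Pi^\dagger),\qquad
u(z+\gamma)-u(z)=\nu_\gamma^{-1}\Tr(E\dot F(\gamma))=\dot\nu_\gamma/\nu_\gamma.
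\]
The last step uses $\Tr(\dot EF(\gamma))=0$, which holds because $\dot E$ exchanges the kernel and
image of $E$ while $F(\gamma)$ preserves them. So $u$ is the sum of a periodic function and a
function $lz-m\bar z$, where $l\gamma-m\bar\gamma=\dot\nu_\gamma/\nu_\gamma$. Solving these
equations for two generators of $\Gamma$ proves the claim. Hence $m$ is constant, and
\eqref{eq:area} gives $\psi_z=0$, a contradiction.

So $\caK_0$ is a three dimensional commutative subalgebra of $\gl_2\oplus\C$. Commutative
subalgebras of $\gl_2$ have dimension at most two, so $\caK_0$ has the stated form.

Finally let $Y\in\caK$ be constant. Lemma \ref{lem:zero}, applied to $Y$ and $Y^*$, shows that
$\hat Y$ is holomorphic on $\Ci$, so $\hat Y=\hat Y_1=Y$. By \eqref{eq:Lax}, $Y$ commutes with
every $\Pi(z)^\dagger$, so $\psi$ takes values in one eigenspace of $Y$. That eigenspace is
$\C^3$, since $\psi,\psi_z,\psi_{\bar z}$ form a basis wherever $df\neq0$.
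\end{proof}

In particular $\caK$ does not depend on the choice of $\Gamma$: passing to the lattice of all
periods of $f$ can only shrink $\caK$, and its dimension is still $3$.

\subsection{The spectral curve.}
The elements of $\caK$ commute with their adjoints on the unit circle, so $\caK$ has no non-zero
nilpotents and is a product of fields. Its faithful module $\C(\lambda)^3$ has the same dimension,
and so is free of rank one. In particular $\caK$ is its own commutant.

Let $\caA=\caK\cap\gl_3(\caO_{\Ci})$, a bundle of commutative algebras with fibres $\caK_a$. We
define $\lambda:X\to\Ci$ to be its relative spectrum, and $\caL$ to be the sheaf given by the
$\caA$-module $\caO_{\Ci}^3$:
\begin{equation}\label{eq:XL}
\lambda_*\caO_X=\caK\cap\gl_3(\caO_{\Ci}),\qquad \lambda_*\caL=\caO_{\Ci}^3.
\end{equation}
Then $X$ is a complete reduced curve and $\lambda$ is finite and flat of degree $3$. The sheaf
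$\caL$ is torsion free of rank one with $\chi(\caL)=3$, and it is maximal because $\caK$ is its
own commutant.

\begin{lem}\label{lem:curve}
The involutions \eqref{eq:invs} induce involutions $\rho,\tau$ of $X$ for which conditions (a) and
(b) of definition \ref{defn:data} hold, with $P$ the point given by the summand $\C\,\Pi(0)$ of
$\caK_0$. The rest of the fibre over $0$ is either two smooth points exchanged by $\tau$, or one
singular point.
\end{lem}
\begin{proof}
Global functions on $X$ are constant matrices in $\caK$, so $X$ is connected. The map
$Y\mapsto Y^*$ preserves $\caA$, covering $\lambda\mapsto1/\bar\lambda$, and so defines $\rho$. For
$|a|=1$ the algebra $\caK_a$ is commutative, three dimensional and closed under $\dagger$, so it
is spanned by three mutually orthogonal Hermitian projections. Thus there are three points over
$a$, each fixed by $\rho$. The fibre over $0$ is reduced at $P$, so $\lambda$ is a local
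isomorphism there.

The map $Y\mapsto Y^\tau$ covers $\lambda\mapsto-\lambda$ and clearly preserves $\caA$ over $\Ct$.
To examine $\lambda=0$, use $SU(3)$ to arrange $\psi(0)=(0,0,1)^t$. With
$\epsilon=e^{i\beta(0)}$ and $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ we
have, in block form,
\[
S(0)=\begin{pmatrix}\lambda J&0\\0&\epsilon\end{pmatrix},\quad
Y_{-\lambda}=\begin{pmatrix}A&b\\c&d\end{pmatrix},\quad
Y^\tau_\lambda=\begin{pmatrix}(\Tr A)I-A&\epsilon\lambda^{-1}J^{-1}c^t\\
\bar\epsilon\lambda b^tJ&d\end{pmatrix}.
\]
If $Y\in\caK$ has no pole at $0$ then $Y_0$ preserves $\ker\Pi(0)$, so $c_0=0$ and $Y^\tau$ has no
pole there. The same follows at $\infty$ by applying $*$. So $\tau$ is defined on $X$, and it acts
on $\caK_0=C\oplus\C$ by $(A,d)\mapsto((\Tr A)I-A,d)$. In particular it fixes $P$.

The algebra $C$ is spanned by $I$ and a trace free matrix $A$, which $\tau$ negates. If $A$ has
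non-zero eigenvalues then $C$ gives two reduced, hence smooth, points which $\tau$ exchanges. If
$A$ is nilpotent it gives one point, fixed by $\tau$. Were this point smooth, $\lambda$ would have
a double zero there and $\tau$ would act on the tangent line by $\pm1$, contradicting
$\lambda\circ\tau=-\lambda$.
\end{proof}

\subsection{The symmetries of the sheaf.}
The next two lemmas are used in both directions, so we state them for any \emph{framed triple}. By
this we mean a curve satisfying (a) and (b), with a maximal rank one torsion free sheaf $\caL$ and
a trivialisation of $\lambda_*\caL$ in which $\overline{\rho^*Y}=Y^*$ for all rational functions
$Y$. Here functions are identified with the matrices by which they act, and we again write $\caK$
for the algebra of rational functions. Maximality gives \eqref{eq:XL}. Consequently, for open
$U\subset\Ci$,
\begin{equation}\label{eq:functions}
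\caO_X(\lambda^{-1}U)=\{\text{holomorphic maps }U\to\gl_3\text{ which commute with }\caK\},
\end{equation}
since such a map lies in $\caK_a$ for almost all $a\in U$, and so for all $a\in U$ by continuity.

Let $Z$ be the divisor $\lambda^{-1}(0)-P$. Near $\lambda^{-1}(0)$ it is defined by the function
$k$ which equals $1$ near $P$ and $\lambda$ near $Z$. As a matrix, $k$ has determinant $\lambda^2$
and its value at $0$ is a rank one projection $\Pi_P$. Also $\lambda k^{-1}$ is holomorphic at $0$,
with value $I-\Pi_P$. The triple of a torus is framed, with $\Pi_P=\Pi(0)$.

\begin{lem}\label{lem:T}
For a framed triple, the isomorphisms $\tau^*\caL\simeq\caL'(P-Q)$ correspond to the matrices
$T\in\gl_3(\C(\lambda))$ for which
\begin{equation}\label{eq:T}
T\,\tau^*Y=\tilde Y\,T\quad\text{for all }Y\in\caK,
\end{equation}
and $T$, $Tk^{-1}$, $Tk^*$ are holomorphic and invertible on $\Ct$, at $0$ and at $\infty$
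respectively.
\end{lem}
\begin{proof}
The divisor of $\lambda$ is $P+Z-Q-\rho Z$, so these isomorphisms amount to isomorphisms
$\caL\simeq(\tau^*\caL')(\rho Z-Z)$. Now $\lambda_*\tau^*\caL'$ is the trivial bundle, with
$\tau^*Y$ acting as $\tilde Y$. So \eqref{eq:T} describes the rational homomorphisms
$\caL\to\tau^*\caL'$. The remaining conditions say that $T$ maps $\caL$ isomorphically onto the
twisted sheaf, since $k$ and $k^*$ define $Z$ and $\rho Z$.
\end{proof}

We can now verify (d) for a torus. The pairing $(v,w)\mapsto w^*v$ on $\caO_{\Ci}^3$ gives the
first isomorphism in \eqref{eq:sym}, and it is positive. For the second take $T=S(0)$, which
satisfies \eqref{eq:T} by definition and has determinant $e^{i\beta(0)}\lambda^2$. Since
$T_0(I-\Pi_P)=0$, the matrix $Tk^{-1}$ is holomorphic at $0$, and its determinant is
$e^{i\beta(0)}$. The condition at $\infty$ follows from $Tk^*=((Tk^{-1})^*)^{-1}$.

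\subsection{Double periodicity.}\label{sec:periods}
We use the following factorisation.

\begin{thm}[{\cite[Theorem 8.1.1]{PS}}]\label{thm:PS}
Every smooth loop $S^1\to GL_3(\C)$ is uniquely a product $FB$ of smooth loops, where $F$ is
unitary with $F_1=I$, and $B$ extends to a holomorphic map from the unit disc to $GL_3(\C)$. The
factors depend smoothly on the loop.
\end{thm}

Given a framed triple, choose $\eta\in\caK$ with $\eta_0=\Pi_P$. By clearing denominators we may
take it to be polynomial in $\lambda$. After averaging with $\tau^*\eta$ we may also assume
$\tau^*\eta=\eta$. Set $\xi=\eta/\lambda$. Since $(\eta-k)/\lambda$ is holomorphic at $0$, the only
pole of $\xi$ on $\lambda^{-1}(\C)$ is at $P$, with principal part $1/\lambda$. Now factorise
\begin{equation}\label{eq:Symes}
\exp(z\xi)=F(z)B(z).
\end{equation}
Two choices of $\xi$ commute and differ by a polynomial, so $F$ does not depend on the choice. It
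extends holomorphically to the punctured disc by \eqref{eq:Symes}, and then to $\Ct$ by the
reflection $F^*=F^{-1}$. So $B$ extends to $\C$, and both extensions are invertible.

\begin{lem}\label{lem:periods}
For a framed triple, $\gamma$ is a period of $(X,\lambda)$ if and only if $F(\gamma)$ commutes
with $\caK$. In that case $F(z+\gamma)=F(\gamma)F(z)$.
\end{lem}
\begin{proof}
Let $\nu$ be as in definition \ref{defn:data}(c). Then $\nu^*\nu$ is holomorphic on all of $X$, so
it equals $1$. Also $\nu^{-1}\exp(\gamma\xi)$ is holomorphic and nowhere zero on
$\lambda^{-1}(\C)$. By uniqueness of the factorisation $F(\gamma)=\nu$, which commutes with $\caK$.

Conversely, if $F(\gamma)$ commutes with $\caK$ then so does $B(\gamma)$. By \eqref{eq:functions}
they are nowhere zero holomorphic functions over $\Ct$ and $\C$ respectively. So
$\nu=F(\gamma)=\exp(\gamma\xi)B(\gamma)^{-1}$ has the behaviour required by (c) over $\C$, and
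$\nu^*=\nu^{-1}$ gives the behaviour over $\infty$.

Finally, since $F(\gamma)$ commutes with $\xi$ we have
$\exp((z+\gamma)\xi)=F(\gamma)F(z)B(z)B(\gamma)$, and uniqueness gives the last statement.
\end{proof}

\begin{prop}\label{prop:forward}
For the triple of a HSL torus, the factor $F$ in \eqref{eq:Symes} is the solution of $dF=F\alpha$,
$F(0)=I$. Every element of $\Gamma$ is a period, so the triple is spectral data.
\end{prop}
\begin{proof}
Take that solution $F$ and define $B=F^{-1}\exp(z\xi)$. Then
\[
dB\,B^{-1}=\lambda^{-1}\hat\eta\,dz-\alpha,\qquad B(0)=I.
\]
By lemma \ref{lem:zero} we have $\hat\eta_0=\Pi$, so the poles at $\lambda=0$ cancel. Hence $B$ is
holomorphic and invertible for all $\lambda\in\C$, and $FB$ is the factorisation \eqref{eq:Symes}.
Now apply lemma \ref{lem:periods} and the definition of $\caK$.
\end{proof}

Changing the phase of $\psi$ multiplies $S$ by a constant, and moving $f$ by an element of $SU(3)$
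conjugates the whole construction. So equivalent tori have isomorphic data.

\section{The reconstruction of the torus.}

\subsection{Reconstruction.}\label{sec:rec}
\begin{prop}\label{prop:back}
Spectral data $(X,\lambda,\caL)$ determines a HSL torus, up to equivalence, and the spectral data
of this torus is isomorphic to $(X,\lambda,\caL)$.
\end{prop}
\begin{proof}
\emph{The framing.} The positive isomorphism in \eqref{eq:sym} pairs sections $v,w$ of
$\lambda_*\caL$ to give a function $h(v,w)$ of $\lambda$, which is linear in $v_\lambda$ and
antilinear in $w_{1/\bar\lambda}$, with $h(Yv,w)=h(v,\overline{\rho^*Y}w)$. For global sections
this function is holomorphic on $\Ci$, hence constant, and it defines a positive definite inner
product. A global section $v$ which vanishes somewhere has $h(v,v)=0$, so $v=0$. Since
$h^0(\caL)\geq\chi(\caL)=3$, the global sections trivialise $\lambda_*\caL$, and an orthonormal
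basis makes the triple framed. The automorphisms of $\caL$ are constants, because $\caL$ is maximal
and $X$ is connected. So $h$ is unique up to scale, and the matrix algebra $\caK$ is determined up
to conjugation by $U(3)$.

\emph{The bilinear form.} For the same reason the matrix $T$ of lemma \ref{lem:T} is unique up to a
constant. Applying $*$ and the tilde to the conditions of that lemma shows that $(T^*)^{-1}$ and
$\tilde T$ also satisfy them. For the first we use $\rho\tau=\tau\rho$. For the second we use
$\tilde k^{-1}T=T(\tau^*k)^{-1}$ and its analogue for $k^*$, noting that $\tau^*k/k$ is locally
$\pm1$. Therefore $T^*T$ is a positive constant, which we scale to $1$, and $\tilde T=\pm T$. Since
$Tk^{-1}$ is invertible at $0$, we have $\ker T_0=\ker\Pi_P$, and $\lambda T^{-1}$ is holomorphic
at $0$. A matrix of rank one cannot be skew, so $\tilde T=T$.

\emph{The surface.} Define $F,B$ by \eqref{eq:Symes}. Since $\xi$ commutes with $FB$,
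\[
\alpha:=F^{-1}dF=B\xi B^{-1}dz-dB\,B^{-1}.
\]
The only negative power of $\lambda$ on the right is the term $\lambda^{-1}\Pi\,dz$, where
$\Pi=B_0\Pi_PB_0^{-1}$ is a rank one projection. As $\alpha$ is skew-Hermitian on the unit circle
and vanishes at $\lambda=1$, it has the form \eqref{eq:alpha}.

Put $S=\tilde FTF$. This satisfies \eqref{eq:parallel}, $\tilde S=S$ and $S^*=S^{-1}$. From
$\tau^*\xi=-\xi$ and \eqref{eq:T} we get $\exp(z\tilde\xi)T\exp(z\xi)=T$, and therefore
\[
S=\tilde B^{-1}TB^{-1}.
\]
So $S$ and $\lambda S^*=\lambda S^{-1}$ are both holomorphic in the disc, which forces
$S=\sigma+\lambda\omega$ with $\sigma,\omega$ independent of $\lambda$. Moreover
$\ker\sigma=B_0\ker\Pi_P=\ker\Pi$. Since $\tilde S=S$, $\sigma$ is symmetric and
$\omega=\Omega(\psi)$ for a smooth map $\psi:\C\to\C^3$. By \eqref{eq:Omega} the constant term of
$S^*S=I$ is
\[
\sigma^\dagger\sigma=(1-|\psi|^2)I+\psi\psi^\dagger.
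\]
As $\sigma$ has rank one, $|\psi|=1$ and $\ker\sigma=\psi^\perp$. Being symmetric, $\sigma$ must
then equal $e^{i\beta}\bar\psi\psi^\dagger$ for a smooth real function $\beta$. Thus $S$ has the
form \eqref{eq:S}, and lemma \ref{lem:HSL} shows that $\psi$ satisfies \eqref{eq:HSL} with
$\Pi=(\psi+\psi_z)\psi^\dagger$. The map $f=[\psi]$ is the image of $\Pi^\dagger$, so it depends
only on $F$. It is therefore determined by the data up to $PU(3)$.

\emph{Periodicity.} Let $\Gamma$ be a lattice of periods. By lemma \ref{lem:periods}, $\alpha$ is
$\Gamma$-periodic, and hence so is $f$. If $f$ were constant we would have
$\Pi=\Pi^\dagger=\Pi_P$ and
\[
F(\gamma)=I+\big(e^{(\lambda^{-1}-1)\gamma+(1-\lambda)\bar\gamma}-1\big)\Pi_P.
\]
Taking $0\neq\gamma\in\Gamma$ shows that $\Pi_P$ would commute with $\caK$. By
\eqref{eq:functions} it would be a non-constant holomorphic function on $X$, which is impossible.
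So $f$ is a HSL torus.

\emph{Its data.} By lemma \ref{lem:periods}, $\caK$ lies in the algebra which \S\ref{sec:data}
attaches to $f$. Both have dimension $3$, so they are equal, and \eqref{eq:XL} returns
$(X,\lambda,\caL)$. It returns the same $\rho$, $\tau$ and $P$ because the triple is framed,
$S(0)=T$ and $\Pi(0)=\Pi_P$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:main}]
Propositions \ref{prop:forward} and \ref{prop:back} give maps in both directions. By proposition
\ref{prop:back} the composite which starts from data is the identity. Starting from a torus,
proposition \ref{prop:forward} shows that the reconstruction recovers $F$, hence $\Pi$ and $f$. The
statement about regularity is the last part of lemma \ref{lem:curve}, since all fixed points of
$\tau$ lie over $0$ and $\infty$.
\end{proof}

\begin{rem}\label{rem:compare}
We compare this with \cite{HM}. Let $X_\fo$ be $X$ with the points over $\lambda=1$ identified. Let
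$\ell^\fo(z)$ be the line bundle on $X_\fo$ with transition functions $e^{z/\lambda}$ at $P$ and
$e^{-\bar z\lambda}$ at $Q$, and let $\ell(z)$ be its pullback to $X$.

(i) Our periods form the kernel of the real homomorphism $\ell^\fo$. For regular data, the
homomorphism of \cite[\S 4.1]{HM} is generated instead by a multiple of the principal parts
$1/\lambda$ at the other two zeroes of $\lambda$. Since $1/\lambda$ is a rational function on
$X_\fo$, the three principal parts sum to zero in $H^1(X_\fo,\caO)$. So the two homomorphisms agree
after rescaling $z$, and the two periodicity conditions are the same.

(ii) We have $\exp(-z\xi)F=B^{-1}$ and $\exp(\bar z\xi^*)F=B^*$. So the columns of $F(z)$ form the
basis of $H^0(\caL\otimes\ell(z))$ which is normalised over $\lambda=1$. The section $Fv$ vanishes
on $\rho Z$ exactly when $B_0^\dagger v$ lies in the image of $\Pi_P^\dagger$, that is, when
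$v\in f(z)$. For regular data this is the description of $f$ in \cite[\S 3.7]{HM}, so the two
correspondences agree. Moving the base point to $z$ conjugates $\caK$ by $F(z)$, and so replaces
$\caL$ by $\caL\otimes\ell(z)$.
\end{rem}

\subsection{A torus whose data is not regular.}\label{sec:example}
The following torus belongs to the family in \cite[Theorem 2]{Mir1}. Let
\[
M=\begin{pmatrix}-4&0&0\\0&0&2\\0&2&0\end{pmatrix},\qquad r'=Mr\times r,\quad r(0)=(0,0,1)^t,
\qquad \psi=e^{iyM}r(x).
\]
The flow preserves $|r|^2=1$ and $r^tMr=0$. These equations define two smooth closed curves, on
which $|r'|=|Mr|\neq0$, so $r$ is periodic. The eigenvalues of $M$ are $-4,2,-2$, so $\psi$ is
doubly periodic. We have
\[
2\psi_z=e^{iyM}(r'+Mr),\quad 2\psi_{\bar z}=e^{iyM}(r'-Mr),\quad (r'+Mr)\times r=r'-Mr.
\]
Since $\det e^{iyM}=e^{-4iy}$, equation \eqref{eq:HSL} holds with $\beta=-4y$. Thus $f=[\psi]$ is a
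HSL torus without branch points.

By construction $\partial\Pi/\partial y=[iM,\Pi]$. Together with the flatness of $d+\alpha$, this
shows that $M+2I-i\alpha(\partial/\partial y)$ is a periodic solution of \eqref{eq:Lax}. As
$\psi(0)+\psi_z(0)=(1,1,1)^t$, its value at $z=0$ is
\[
Y=\begin{pmatrix}-2&0&\lambda^{-1}-1\\0&2&\lambda^{-1}+1\\
\lambda-1&\lambda+1&\lambda+\lambda^{-1}\end{pmatrix}\in\caK,
\]
and
\[
\det(tI-Y)=t\big(t^2-(\lambda+\lambda^{-1})t-8\big).
\]
So $X$ is the union of a curve on which $Y=0$ and a curve on which
$Y^2-(\lambda+\lambda^{-1})Y=8$. Over $\Ct$ the function $Y$ is holomorphic, so these two curves do
not meet there. Since $X$ is connected they meet over $0$ or $\infty$, and the symmetry $\rho$ then
shows that $X$ is singular over both. By theorem \ref{thm:main} this torus does not arise from
regular data.

The argument of \cite[\S\S 3.3, 3.5]{HM} does not cover this case because it diagonalises the
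Killing fields holomorphically at $\lambda=0$ and completes the affine curve by smooth points. Here
$\caK_0$ contains a non-zero nilpotent, and the completion by smooth points is disconnected.

\begin{thebibliography}{99}

\bibitem{BFPP} F.~E. Burstall, D.~Ferus, F.~Pedit \& U.~Pinkall, \textit{Harmonic tori in symmetric
spaces and commuting Hamiltonian systems on loop algebras}, Ann. of Math. 138 (1993), 173--212.

\bibitem{BurP} F.~E. Burstall \& F.~Pedit, \textit{Harmonic maps via Adler--Kostant--Symes theory},
in Harmonic maps and integrable systems, Aspects Math. E23, Vieweg, 1994, 221--272.

\bibitem{Har} R.~Hartshorne, \textit{Algebraic geometry}, Springer, 1977.

\bibitem{HR1} F.~H\'elein \& P.~Romon, \textit{Hamiltonian stationary Lagrangian surfaces in
Hermitian symmetric spaces}, Contemp. Math. 308 (2002), 161--178.

\bibitem{HR2} F.~H\'elein \& P.~Romon, \textit{Hamiltonian stationary tori in the complex
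projective plane}, Proc. London Math. Soc. 90 (2005), 472--496.

\bibitem{Hit} N.~J. Hitchin, \textit{Harmonic maps from a $2$-torus to the $3$-sphere},
J. Differential Geom. 31 (1990), 627--710.

\bibitem{HM} R.~Hunter \& I.~McIntosh, \textit{The classification of Hamiltonian stationary
Lagrangian tori in $\CP^2$ by their spectral data}, arXiv:1004.1968. References are to the version
dated September 29, 2010.

\bibitem{Ma} H.~Ma, \textit{Hamiltonian stationary Lagrangian surfaces in $\CP^2$}, Ann. Global
Anal. Geom. 27 (2005), 1--16.

\bibitem{McDS} D.~McDuff \& D.~Salamon, \textit{$J$-holomorphic curves and symplectic topology},
Amer. Math. Soc., 2004.

\bibitem{McI95} I.~McIntosh, \textit{A construction of all non-isotropic harmonic tori in complex
projective space}, Internat. J. Math. 6 (1995), 831--879.

\bibitem{McI96} I.~McIntosh, \textit{Two remarks on the construction of harmonic tori in $\CP^n$},
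Internat. J. Math. 7 (1996), 515--520.

\bibitem{McI01} I.~McIntosh, \textit{Harmonic tori and generalised Jacobi varieties}, Comm. Anal.
Geom. 9 (2001), 423--449.

\bibitem{Mir1} A.~E. Mironov, \textit{New examples of Hamilton-minimal and minimal Lagrangian
submanifolds in $\C^n$ and $\CP^n$}, Sb. Math. 195 (2004), 85--96; arXiv:math/0309128.

\bibitem{Mir2} A.~E. Mironov, \textit{Spectral data for Hamiltonian-minimal Lagrangian tori in
$\CP^2$}, arXiv:0804.0114.

\bibitem{Oh} Y.-G. Oh, \textit{Volume minimization of Lagrangian submanifolds under Hamiltonian
deformations}, Math. Z. 212 (1993), 175--192.

\bibitem{PinS} U.~Pinkall \& I.~Sterling, \textit{On the classification of constant mean curvature
tori}, Ann. of Math. 130 (1989), 407--451.

\bibitem{PS} A.~Pressley \& G.~Segal, \textit{Loop groups}, Oxford University Press, 1986.

\bibitem{PutR} T.~P\"uttmann \& A.~Rigas, \textit{Presentations of the first homotopy groups of the
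unitary groups}, Comment. Math. Helv. 78 (2003), 648--662.

\bibitem{Uhl} K.~Uhlenbeck, \textit{Harmonic maps into Lie groups (classical solutions of the
chiral model)}, J. Differential Geom. 30 (1989), 1--50.

\end{thebibliography}
\end{document}
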